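\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Da}{\Lambda^\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\widetilde u}
\newcommand{\bu}{\bar u}
\newcommand{\bN}{\bar N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}
\title{\bf On the exact rate of convergence toward rarefaction waves for the fractal Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the leading term, as $t\to\infty$, of the difference between a solution of $u_t+(-\partial_x^2)^{\alpha/2}u+uu_x=0$, $1<\alpha<2$, and the rarefaction wave, in every space $L^p(\R)$, $1\le p\le\infty$. In particular, the supremum of the difference is asymptotic to $t^{-1}(\kappa t\log t)^{1/\alpha}$, where $\kappa=\Gamma(\alpha)\sin(\pi\alpha/2)/(\pi\alpha)$. Thus a logarithmic factor is necessary, which answers a question of Phan and Stefanov, and its power is smaller than in the known estimates. In the supremum norm, we characterize the bounded initial data for which our expansion holds, as well as those which give a prescribed rate. No bounded solution converges faster than $t^{-1+1/\alpha}$, and this rate is attained exactly by the data which have, in an averaged sense, one specific logarithmic tail.

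\medskip
\noindent{\bf AMS Subject Classification 2020:} 35B40, 35R11, 35L65, 35F21.

\medskip
\noindent{\bf Key words:} fractal Burgers equation, rarefaction wave, optimal decay rate, asymptotic profile, Hopf--Lax formula.
\end{abstract}

\section{Introduction}

This paper determines how fast, and with which profile, solutions of the Cauchy problem
\begin{align}
&u_t+\Da u+uu_x=0,\qquad x\in\R,\ t>0,\label{eq}\\
&u(x,0)=u_0(x)\label{ini}
\end{align}
approach a rarefaction wave. Here $\Da$ is the Fourier multiplier with the symbol $|\xi|^\alpha$, and we always assume that $1<\alpha<2$ and $u_0\in L^\infty(\R)$. We fix $u_-<u_+$ and denote by $w_0$ the step function equal to $u_\pm$ for $\pm x>0$. The rarefaction wave
\[
w^R(x,t)=\begin{cases}u_-,&x\le u_-t,\\ x/t,&u_-t\le x\le u_+t,\\ u_+,&x\ge u_+t\end{cases}
\]
is the entropy solution of the inviscid Burgers equation with the datum $w_0$. We call the region $u_-t<x<u_+t$ the fan, and the lines $x=u_\pm t$ its edges. Two exponents appear throughout:
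\[
\beta=\alpha-1\in(0,1),\qquad q=1/\beta\in(1,\infty).
\]

For the classical viscosity, the stability of $w^R$ goes back to Il'in and Oleinik \cite{IO}. The explicit computations of Hattori and Nishihara \cite{HN} lead, for the datum $w_0$, to the rate $t^{-(1-1/p)/2}$ in $L^p$, $p>1$, with no logarithm. The fractal equation \eqref{eq} was studied in \cite{BFW}, and its bounded solutions were constructed in \cite{DGV,DI}. Karch, Miao and Xu \cite{KMX} proved that
\[
\|u(t)-w^R(t)\|_p\le Ct^{-[\alpha-1-(3-\alpha)/p]/2}\log(2+t),\qquad \frac{3-\alpha}{\alpha-1}<p\le\infty,
\]
if $u_0$ has bounded variation and $u_0-w_0\in L^1(\R)$. For $\alpha\le1$ the asymptotic profile is different, as was shown by Alibaud, Imbert and Karch \cite{AIK}.

The best estimate known to us is due to Phan and Stefanov \cite{PS}. If $u_0-w_0$ belongs to the weak space $L^{q,\infty}(\R)$, then
\begin{equation}\label{PS}
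\|u(t)-w^R(t)\|_p\le Ct^{-1+(1+1/p)/\alpha}\log(2+t),\qquad q<p\le\infty,\quad t\ge1.
\end{equation}
For a step datum they also proved a lower bound with the same power of $t$ and no logarithm, and they left open whether the logarithm is necessary. For integrable perturbations and $1\le p<q$, their bound is $Ct^{1/p-\beta}(\log(2+t))^{(1-1/p)/(2-\alpha)}$.

We show that for $p>q$ the true rate lies strictly between the two bounds of \cite{PS}, and we compute the leading term for every $p$. Put
\[
b=\frac{\Gamma(\beta)}{\pi}\sin\frac{\pi\alpha}2,\qquad \kappa=\frac{b\beta}{\alpha},\qquad \ell=\ell(t)=(\kappa t\log t)^{1/\alpha}.
\]
With $d_\pm=|x-u_\pm t|$ and $J(r)=\int_0^r\bigl(1-(1+s)^{-\beta}\bigr)s^{-1}\,ds$, define
\begin{equation}\label{h}
h(x,t)=\begin{cases}
b\,d_-^{-\beta}J\bigl((u_+-u_-)t/d_-\bigr),&x<u_-t,\\[2pt]
\dfrac b{1-\beta}\bigl(d_-^{-\beta}-d_+^{-\beta}\bigr),&u_-t<x<u_+t,\\[6pt]
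-b\,d_+^{-\beta}J\bigl((u_+-u_-)t/d_+\bigr),&x>u_+t.
\end{cases}
\end{equation}
Then $h(x,t)=t^{-\beta}h(x/t,1)$, and $h(1)\in L^p(\R)$ for $1\le p<q$. For $p>q$ we use the hypothesis
\begin{equation}\label{H}
\bigl|\{x:|u_0(x)-w_0(x)|>k\}\bigr|=o\bigl(k^{-q}|\log k|^q\bigr)\qquad\text{as }k\to0^+,
\end{equation}
which is weaker than $u_0-w_0\in L^{q,\infty}(\R)$. Our main result is the following theorem, in which $\sim$ means that the quotient tends to $1$ as $t\to\infty$.

\begin{theorem}\label{T1}
Let $u$ be the solution of \eqref{eq}--\eqref{ini}.

i) If $q<p\le\infty$ and \eqref{H} holds, then
\[
\|u(t)-w^R(t)\|_p\sim K_p\,t^{-1}(\kappa t\log t)^{(1+1/p)/\alpha},
\]
where $K_\infty=1$ and $K_p=\bigl(\frac{2p}{p-\beta}+\frac{2p}{p-q}-\frac{4p}{p+1}\bigr)^{1/p}$ for $p<\infty$.

ii) If $u_0-w_0\in L^q(\R)$, then
\[
\|u(t)-w^R(t)\|_q\sim\kappa\,(2\beta^2/\alpha^2)^{\beta}(\log t)^\alpha.
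\]

iii) If $1\le p<q$ and $u_0-w_0\in L^p(\R)$, then
\[
\|u(t)-w^R(t)\|_p\sim\|h(1)\|_p\,t^{1/p-\beta}.
\]
\end{theorem}

The constants in i) and ii) depend neither on $u_0$ nor on $u_\pm$. Theorem \ref{T1} comes from a description of the difference $u-w^R$ itself. Define $G:\R\to(0,1]$ by
\begin{equation}\label{G}
G(\eta^{-\beta}-\eta)=\min\{\eta,\eta^{-\beta}\},\qquad\eta>0.
\end{equation}
For a bounded function $f$, let
\[
\omega[f](r)=\sup\Bigl\{\Bigl|\int_If\,dx\Bigr|:\ I\text{ is an interval},\ |I|\le r\Bigr\}.
\]

\begin{theorem}\label{T2}
i) If $q<p\le\infty$ and \eqref{H} holds, then
\begin{equation}\label{exp}
\Bigl\|u(t)-w^R(t)-\frac\ell t\Bigl[G\Bigl(\frac{\cdot-u_-t}\ell\Bigr)-G\Bigl(\frac{u_+t-\cdot}\ell\Bigr)\Bigr]\Bigr\|_p=o\Bigl(\frac{\ell^{1+1/p}}t\Bigr).
\end{equation}

ii) If $1\le p<q$ and $u_0-w_0\in L^p(\R)$, then
\[
\|u(t)-w^R(t)-h(t)\|_p=O(\ell^{1+1/p}/t)=o(t^{1/p-\beta}).
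\]

iii) For an arbitrary $u_0\in L^\infty(\R)$, relation \eqref{exp} holds with $p=\infty$ if and only if
\begin{equation}\label{iff}
\omega[u_0-w_0](r)=o(r^{2-\alpha}\log r)\qquad\text{as }r\to\infty.
\end{equation}
\end{theorem}

The logarithm has a simple origin. Near the left edge, $-\Da w^R$ is close to $bt^{-1}d_-^{-\beta}$. Outside the fan, $d_-$ is constant along the characteristics, so this source accumulates like $\int dt/t$. We show that, to leading order, its effect near the edges is the same as that of adding the tail
\begin{equation}\label{g}
g(x)=-b\beta\,(\sgn x)\,|x|^{-\beta}\log(1+|x|),\qquad g(0)=0,
\end{equation}
to the initial datum and then solving the \emph{inviscid} equation. This idea also applies to data with no decay at all.

\begin{theorem}\label{T3}
Let $u_0\in L^\infty(\R)$ be arbitrary.

i) There is $c=c(\alpha)>0$ such that
\begin{equation}\label{low}
\|u(t)-w^R(t)\|_p\ge c\,t^{-1+(1+1/p)/\alpha}
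\end{equation}
for all $p\in[1,\infty]$ and $t\ge(u_+-u_-)^{-\alpha/\beta}$. If $u_0=w_0-g$ and $p>q$, the reverse inequality holds for $t\ge1$ with another constant.

ii) Let $\bu$ be the entropy solution of $\bu_t+\bu\bu_x=0$ with the datum $u_0+g$. Let $L$ be a function on $[1,\infty)$ such that $t^{-1/\alpha}L(t)$ is positive and nondecreasing. The following conditions, as $t\to\infty$, are equivalent:
\begin{itemize}
\item[(a)] $\|u(t)-w^R(t)\|_\infty=O(L(t)/t)$;
\item[(b)] $\|\bu(t)-w^R(t)\|_\infty=O(L(t)/t)$;
\item[(c)] $\omega[u_0-w_0+g](L(t))=O(L(t)^2/t)$.
\end{itemize}
If they hold, the norms in (a) and (b) differ by $O\bigl((t^{1/\alpha}L(t))^{1/2}/t\bigr)$.
\end{theorem}

\begin{remark}
The choice $L=t^{1/\alpha}$ shows that $\|u(t)-w^R(t)\|_\infty=O(t^{-1+1/\alpha})$ if and only if $|\int_I(u_0-w_0+g)\,dx|\le C|I|^{2-\alpha}$ for all bounded intervals $I$. Moreover, the datum $w_0-g$ satisfies \eqref{H} with $O$ in place of $o$. Hence Theorem \ref{T1}\,i) is false, for every $p>q$, under that weaker hypothesis.
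\end{remark}

Some tools are taken from earlier work. The reduction to the solution with the datum $w_0$ comes from \cite{KMX}. Truncations combined with Oleinik's inequality, as in Lemma \ref{pert} below, were used for this problem in \cite{PS}. The new ingredients are the corrector \eqref{h}, the tail \eqref{g}, and the approximate solution built from them.

Section 2 collects comparison estimates. In Section 3 we prove Theorem \ref{T1} and parts i) and ii) of Theorem \ref{T2}. The statements on arbitrary bounded data are proved in Section 4, and Section 5 contains further comments.

\medskip
{\bf Notation.} The norm of $L^p(\R)$ is $\|\cdot\|_p$; for a measure, $\|\cdot\|_1$ is its total variation. We write $f^\pm=\max\{\pm f,0\}$ and
\[
\delta=\delta(t)=t^{1/\alpha},\qquad\eps=\eps(t)=\delta/t=\delta^{-\beta}.
\]
We often use $\int_0^t\eps^2\,ds=C\delta^2/t$ and $\kappa\log t=\ell^\alpha/t$. We fix a smooth, even probability density $\rho$ supported in $[-1,1]$ and set $\rho_r(x)=r^{-1}\rho(x/r)$. Constants $C$ do not depend on $x$ and $t$.

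\section{Preliminary results}

The solutions considered in this paper are given by the following theorem.

\begin{theorem}[{\cite[Thm.~1.1]{DGV}, \cite[Thm.~7]{DI}}]
For $u_0\in L^\infty(\R)$, problem \eqref{eq}--\eqref{ini} has a unique bounded solution. It is smooth for $t>0$, and its derivatives are bounded on $\R\times[t_1,t_2]$ whenever $0<t_1<t_2<\infty$. Moreover, $\|u(t)\|_\infty\le\|u_0\|_\infty$, and $u(t)\to u_0$ in $L^1_{\rm loc}(\R)$ as $t\to0$.
\end{theorem}

Equation \eqref{eq} is invariant under the transformations $u\mapsto u(x-kt,t)+k$ and $u\mapsto\lambda^\beta u(\lambda x,\lambda^\alpha t)$. We use the representation (see \cite[Thm.~1]{DI})
\begin{equation}\label{rep}
-\Da f(x)=\alpha\beta b\int_\R\frac{f(x+y)-f(x)-f'(x)y}{|y|^{1+\alpha}}\,dy,
\end{equation}
where $\alpha\beta b=\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha/2)$ is the usual normalizing constant. Since $\alpha>1$, this formula makes sense whenever $f'$ and $f''$ are bounded, even if $f$ is not. Splitting the integral at $|y|=\delta$, as in \cite[Lemma 2.1]{KMX}, we obtain
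\begin{align}
\|\Da f\|_p&\le C\eps\,(\delta\|f''\|_p+\|f'\|_p),\qquad p=1,\infty,\label{int}\\
-\Da f&\le C\eps\,(\eps+\|f'\|_\infty)\qquad\text{if }f''\le1/t.\label{int1}
\end{align}
For $p=1$, the derivative $f''$ may be a finite measure. Taylor's formula turns \eqref{rep} into $-\Da f=b|\cdot|^{-\beta}*f''$ when $f''$ is a compactly supported measure. In particular,
\begin{equation}\label{F}
F:=-\Da w^R=\frac bt\bigl(d_-^{-\beta}-d_+^{-\beta}\bigr),\qquad\|F(t)\|_1=Ct^{-\beta}.
\end{equation}

The next two lemmas are versions of known facts (cf. \cite{DI,EJ,IS,PS}). We prove them in the form that we need.

\begin{lemma}\label{max}
Let $f\in C^1(\R\times[t_1,t_2])$, let $f,f_t,f_x,f_{xx}$ and $B$ be bounded, and let $0\le\mu\in L^1(t_1,t_2)$. If $f_t+Bf_x+\Da f\le\mu(t)$ wherever $f>0$, then
\[
\sup f^+(t_2)\le\sup f^+(t_1)+\int_{t_1}^{t_2}\mu\,dt.
\]
Moreover, every solution of \eqref{eq}--\eqref{ini} satisfies Oleinik's inequality $u_x\le1/t$.
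\end{lemma}

\begin{proof}
Let $\varphi(x)=\sqrt{1+x^2}$ and $\eta>0$. The function $M(t)=\max_x(f-\eta\varphi)$ is Lipschitz. Suppose that it is positive and differentiable at $t$, and let $x$ be a maximum point. At $(x,t)$ we have $M'=f_t$, $f_x=\eta\varphi'$ and $\Da f\ge\eta\Da\varphi$. Hence $M'\le\mu+C\eta$. It remains to integrate and let $\eta\to0$.

For $t_0>0$, the function $f=u_x-(t-t_0)^{-1}$ is negative for $t>t_0$ close to $t_0$. It satisfies $f_t+uf_x+\Da f=(t-t_0)^{-2}-u_x^2$, which is negative wherever $f>0$. Thus $f\le0$, and we let $t_0\to0$.
\end{proof}

\begin{lemma}\label{L1}
Let $u$ solve \eqref{eq}--\eqref{ini} and let $0\le t_1<t_2$. Suppose that $A\in C([t_1,t_2];L^1_{\rm loc})$ is bounded, that it is Lipschitz on $\R\times[s,t_2]$ for each $s>t_1$, and that $A_{xx}(t)$ is a bounded function or a finite measure for $t>t_1$. Let $R=A_t+\Da A+AA_x$ be its residual. Then
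\[
\|(u-A)^\pm(t_2)\|_1\le\|(u-A)^\pm(t_1)\|_1+\int_{t_1}^{t_2}\|R(t)\|_1\,dt.
\]
\end{lemma}

\begin{proof}
The function $e=u-A$ satisfies $e_t+(Be)_x+\Da e=-R$ with $B=(u+A)/2$. The weights $\varphi=(1+x^2/n^2)^{-1}$, $n\ge1$, satisfy $|\varphi'|+|\Da\varphi|\le C\varphi/n$, because $\Da(1+x^2)^{-1}=O(|x|^{-1-\alpha})$. If the integral in \eqref{rep} is restricted to $|y|>\eta$, the resulting symmetric operator $\Lambda_\eta$ satisfies $\one_{\{e>0\}}\Lambda_\eta e\ge\Lambda_\eta e^+$ pointwise. Letting $\eta\to0$ gives $\int\varphi\one_{\{e>0\}}\Da e\ge\int e^+\Da\varphi$. Therefore
\[
\frac d{dt}\int\varphi e^+\,dx\le\int e^+(B\varphi'-\Da\varphi)\,dx+\|R\|_1\le\frac Cn\int\varphi e^+\,dx+\|R\|_1.
\]
We apply Gronwall's lemma and let $n\to\infty$. The proof for $e^-$ is the same.
\end{proof}

\begin{lemma}\label{one}
Let $f\in L^\infty(\R)$ satisfy $f'\le\lambda$ in the sense of distributions, where $\lambda>0$, and put $n=\|f\|_\infty$. Then, for $0\le k\le n$, $1\le p<\infty$ and $r>0$,
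\[
\|(|f|-k)^+\|_1\ge\frac{(n-k)^2}{2\lambda},\qquad
\|f\|_p^p\ge\frac{n^{p+1}}{(p+1)\lambda},\qquad
n\le\frac{\lambda r}2+\frac{\omega[f](r)}r.
\]
\end{lemma}

\begin{proof}
We have $f(x)\ge f(x_0)-\lambda|x-x_0|$ for $x<x_0$, and $-f(x)\ge-f(x_0)-\lambda|x-x_0|$ for $x>x_0$. We use the first inequality if $f(x_0)\ge0$ and the second one otherwise, integrate, and let $|f(x_0)|\to n$.
\end{proof}

From now on, $\tu$ is the solution of \eqref{eq} with the datum $w_0$. Lemma \ref{L1}, applied to $\tu$ and its translates, shows that $\tu_x\ge0$.

\begin{lemma}\label{pert}
For $1\le p<\infty$ we have $\|u(t)-\tu(t)\|_p\le\|u_0-w_0\|_p$. If \eqref{H} holds, then $\|u(t)-\tu(t)\|_p=o(\ell^{1+1/p}/t)$ for $q<p\le\infty$.
\end{lemma}

\begin{proof}
Let $v=u-\tu$ and $k\ge0$. The functions $\tu(x\mp kt,t)\pm k$ solve \eqref{eq} with the data $w_0\pm k$. The first one lies below $\tu+k$ and the second one above $\tu-k$. Hence Lemma \ref{L1} gives
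\begin{equation}\label{trunc}
\|(|v(t)|-k)^+\|_1\le\Phi(k):=\|(|u_0-w_0|-k)^+\|_1.
\end{equation}
For $p=1$, the first claim is the case $k=0$. For $p>1$, it follows from the identity
\[
\|v\|_p^p=p(p-1)\int_0^\infty k^{p-2}\|(|v|-k)^+\|_1\,dk.
\]

Under \eqref{H}, we have $\Phi(k)=o(k^{1-q}|\log k|^q)$, because $q>1$ and $u_0$ is bounded. Since $(\ell/t)^{-q}(\kappa\log t)^q=\ell$, it follows that $\Phi(\eta\ell/t)=o(\ell^2/t)$ for every $\eta>0$. As $v_x\le1/t$, Lemma \ref{one} and \eqref{trunc} give
\[
\|v\|_\infty\le\eta\ell/t+\bigl(2\Phi(\eta\ell/t)/t\bigr)^{1/2}.
\]
Thus $\|v\|_\infty=o(\ell/t)$. For $q<p<\infty$ and large $t$, we then get
\[
\|v\|_p^p\le p(p-1)\int_0^{\ell/t}k^{p-2}\Phi(k)\,dk=o\bigl((\ell/t)^{p-q}(\log t)^q\bigr)=o(\ell^{p+1}/t^p).\qedhere
\]
\end{proof}

\section{Exact rates of convergence toward rarefaction waves}

By the Galilean invariance, we may assume that $u_\pm=\pm a$ with $a>0$. We approximate $\tu$ by the sum of a small corrector $\zeta$ and a solution $U$ of the inviscid equation. The three lemmas of this section deal with $\zeta$, with $U$, and with the error.

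Let $d=\min\{d_-,d_+\}$ be the distance to the edges. Let $X(x,t)=x-tw^R(x,t)$ be the foot of the characteristic of $w^R$ through $(x,t)$, and put $g^*=g(X)$. In the fan, $X=0$ and $g^*=0$. Off the edges we have
\begin{equation}\label{transp}
h_t+(w^Rh)_x=F,\qquad g^*_t+(w^Rg^*)_x=0.
\end{equation}
Indeed, in the fan the homogeneity of $h$ gives $h_t+(w^Rh)_x=(1-\beta)h/t=F$. To the left of the fan, the time derivative of $h$ at fixed $d$ is $bt^{-1}(d^{-\beta}-(d+2at)^{-\beta})=F$, and the right side is symmetric.

Fix a smooth function $\chi_0$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $t\ge1$, define
\[
z=h-g^*,\qquad\chi=\chi_0(d_-/\delta)\,\chi_0(d_+/\delta),\qquad\zeta=\chi z.
\]
The function $\zeta$ is smooth, and the residual of $w^R+\zeta$ in equation \eqref{eq} is
\[
S=S_1+\zeta\zeta_x+\Da\zeta,\qquad\text{where}\quad S_1=\zeta_t+(w^R\zeta)_x-F.
\]
We subtract $g^*$ from $h$ in order to make the following estimates free of logarithms.

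\begin{lemma}\label{cor}
For $t\ge1$ we have
\begin{gather*}
\|\zeta\|_p\le C\eps\delta^{1/p}\quad(q<p\le\infty),\qquad
\|\partial_x^j\zeta\|_p\le C\eps\delta^{1/p-j}\quad(j=1,2,\ 1\le p\le\infty),\\
\|\zeta-z\|_1\le C\eps\delta,\qquad\|S_1\|_1+\|S\|_1\le C\eps^2.
\end{gather*}
Moreover, $\zeta(1)+g\in L^1(\R)$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{z}
|\partial_x^jz|\le Cd^{-\beta-j}\bigl(1+|\log(d/\delta)|\bigr),\qquad j=0,1,2.
\end{equation}
In the fan this is clear from \eqref{h}. Outside the fan,
\[
z=-b(\sgn x)\,d^{-\beta}k,\qquad k=J(2at/d)-\beta\log(1+d).
\]
The first two derivatives of $k$ with respect to $\log d$ are uniformly bounded. Since $J(r)=\log(1+r)+O(1)$ and $t/\delta=\delta^\beta$, the value of $k$ at $d=\delta$ is bounded uniformly in $t\ge1$. This proves \eqref{z}.

The cutoff $\chi$ vanishes for $d\le\delta$, equals $1$ for $d\ge2\delta$, and satisfies $|\partial_x^j\chi|\le C\delta^{-j}$. Thus the bounds for $\zeta$, its derivatives and $\zeta-z$ follow by integrating \eqref{z}.

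By \eqref{transp}, $S_1=(\chi-1)F+z(\chi_t+w^R\chi_x)$, which is supported in $\{d\le2\delta\}$. The inequalities $|w^R-u_\pm|\le d_\pm/t$ imply $|\chi_t+w^R\chi_x|\le C/t$. Hence $\|S_1\|_1\le C\delta^{1-\beta}/t=C\eps^2$. The bounds for $\zeta$ and \eqref{int} give $\|\zeta\zeta_x\|_1+\|\Da\zeta\|_1\le C\eps^2$. Finally, for large $|x|$,
\[
\zeta(x,1)+g(x)=h(x,1)+g(x)-g(x-a\sgn x)=O(|x|^{-\alpha}\log|x|).\qedhere
\]
\end{proof}

Next, let $U_0$ be the continuous function which equals $w_0+g$ for $|x|\ge x_0$ and is linear on $[-x_0,x_0]$. We fix $x_0$ so large that this odd function is increasing, and concave on $[0,\infty)$. This is possible because $g'>0>g''$ for large $x$, while $g(x)\to0$ and $xg'(x)\to0$. The corresponding solution of $U_t+UU_x=0$ is Lipschitz and is given by
\[
U(y+tU_0(y),t)=U_0(y).
\]
We put $\theta=U-w^R$.

\begin{lemma}\label{inv}
We have $0\le U_x\le1/t$, $\|\theta_x\|_1=4\|\theta\|_\infty$ and $\|\theta_{xx}\|_1\le4/t$. Moreover, $(\theta-g^*)(1)\in L^1(\R)$ and
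\begin{equation}\label{thg}
\|\theta(t)-g^*(t)\|_1\le C\ell^2/t\qquad\text{for }t\ge2.
\end{equation}
For $q<p\le\infty$, relation \eqref{exp} holds with $U$ in place of $u$, and $\|\theta(t)\|_p\sim K_p\ell^{1+1/p}/t$.
\end{lemma}

\begin{proof}
The derivative $U_x=U_0'(y)/(1+tU_0'(y))$ takes values in $[0,1/t]$, is even, and is nonincreasing in $|x|$. The same is true of $w^R_x$, so $|\theta_x|\le1/t$ and $\|\theta_{xx}\|_1\le4/t$. The function $\theta$ is odd and tends to $0$ at infinity. It is nonincreasing in the fan and nondecreasing on each side of it. Hence $\theta\ge0$ for $x\le0$, and $\|\theta_x\|_1=4\theta(-at,t)=4\|\theta\|_\infty$.

For $t\ge2$, define $G^t(\xi)=(t/\ell)\,\theta(\ell\xi-at,t)$ if $\xi\le at/\ell$, and $G^t(\xi)=0$ otherwise. This function is nonnegative and $1$-Lipschitz, and
\begin{equation}\label{split}
\theta(x,t)=\frac\ell t\Bigl[G^t\Bigl(\frac{x+at}\ell\Bigr)-G^t\Bigl(\frac{at-x}\ell\Bigr)\Bigr],
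\end{equation}
where the two terms are supported in $\{x\le0\}$ and $\{x\ge0\}$. The characteristic starting from $y=-\ell\eta\le-x_0$ gives
\[
G^t\bigl(\gamma^t(\eta)-\eta\bigr)=\min\{\eta,\gamma^t(\eta)\},\qquad
\gamma^t(\eta):=\frac t\ell\,g(-\ell\eta)=\eta^{-\beta}\,\frac{\alpha\log(1+\ell\eta)}{\log t}.
\]
Since $\gamma^t(\eta)\to\eta^{-\beta}$, the Lipschitz bound and \eqref{G} show that $G^t\to G$ locally uniformly. In particular, $\|\theta(t)\|_\infty=G^t(0)\,\ell/t\sim\ell/t$, and so
\begin{equation}\label{thinf}
\|\theta(s)\|_\infty\le C\eps(s)(\log t)^{1/\alpha}\qquad\text{for }1\le s\le t,\ t\ge2.
\end{equation}

Let $f=\theta-g^*$. For large $|x|$, we have $f(x,1)=g(x-U(x,1))-g(x-a\sgn x)=O(|x|^{-\alpha}\log|x|)$, so $f(1)\in L^1(\R)$. Moreover, $f_t+(w^Rf)_x=-\theta\theta_x$. Integration along the characteristics of $w^R$ yields
\[
\|f(t)\|_1\le\|f(1)\|_1+4\int_1^t\|\theta(s)\|_\infty^2\,ds,
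\]
and \eqref{thg} follows from \eqref{thinf}.

We now find a majorant of $G^t$. It is nonincreasing on $(0,\infty)$, so \eqref{thg} gives $\xi G^t(\xi)\le\int_0^\infty G^t\le C$ for $\xi>0$. For $\xi\le-1$ and large $t$, the inequality $U(x,t)\le U_0(x+at)$ gives $G^t(\xi)\le\gamma^t(|\xi|)$. Altogether, for large $t$,
\[
0\le G^t(\xi)\le C(1+|\xi|)^{-\beta}\log(2+|\xi|).
\]
Therefore $G^t\to G$ in $L^p(\R)$ for $q<p\le\infty$. By \eqref{split}, this proves \eqref{exp} for $U$ and shows that $\|\theta(t)\|_p\sim2^{1/p}\|G\|_p\,\ell^{1+1/p}/t$. Finally, $\|G\|_\infty=1$, and $\{G>k\}=(k-k^{-q},\,k^{-\beta}-k)$ for $0<k<1$. Thus
\[
\|G\|_p^p=p\int_0^1k^{p-1}(k^{-\beta}+k^{-q}-2k)\,dk=K_p^p/2.\qedhere
\]
\end{proof}

\begin{lemma}\label{app}
For $t\ge2$ and $1\le p\le\infty$,
\begin{equation}\label{err}
\|\tu-U-\zeta\|_p\le C(\delta\ell)^{(1+1/p)/2}/t.
\end{equation}
Moreover, $\|\tu-w^R-h\|_1\le C\ell^2/t$.
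\end{lemma}

\begin{proof}
Put $e=\tu-U-\zeta$ and note that
\begin{equation}\label{dec}
e=(\tu-w^R)-h-(\theta-g^*)-(\zeta-z).
\end{equation}
Lemma \ref{L1} with $A=w^R$, together with \eqref{F}, shows that $(\tu-w^R)(1)\in L^1(\R)$. Hence $e(1)\in L^1(\R)$.

Since $U$ solves the inviscid equation, the residual of $A=U+\zeta$ is
\[
R=S+(\theta\zeta)_x+\Da\theta.
\]
Lemmas \ref{cor} and \ref{inv} and inequality \eqref{int} give $\|R\|_1\le C\eps(\eps+\|\theta\|_\infty)$. By Lemma \ref{L1} and \eqref{thinf},
\[
\|e(t)\|_1\le C+C(\log t)^{1/\alpha}\int_1^t\eps^2\,ds\le C\delta\ell/t.
\]
Next, $e_x\le1/t+\|\zeta_x\|_\infty\le C/t$. Thus Lemma \ref{one} gives $\|e\|_\infty^2\le C\|e\|_1/t\le C\delta\ell/t^2$, and \eqref{err} follows by interpolation. The last claim follows from \eqref{dec}, \eqref{thg} and Lemma \ref{cor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} and of Theorem \ref{T2}\,i), ii)]
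Let first $p>q$, and write
\[
u-w^R=\theta+\zeta+(\tu-U-\zeta)+(u-\tu).
\]
Since $\delta=o(\ell)$, Lemmas \ref{cor}, \ref{app} and \ref{pert} show that the last three terms are $o(\ell^{1+1/p}/t)$ in $L^p(\R)$. Part i) of both theorems now follows from Lemma \ref{inv}.

Let now $1\le p\le q$ and $h_\ell=h\one_{\{d\ge\ell\}}$. The bound $|h|\le Cd^{-\beta}\log(2+t/d)$ and the identity $\kappa\ell^{-\beta}\log t=\ell/t$ give, for large $t$,
\begin{equation}\label{hl}
\|h_\ell\|_\infty\le C\ell/t,\qquad\|h-h_\ell\|_r\le C\ell^{1+1/r}/t\quad(1\le r<q).
\end{equation}
Hence $\tu-w^R-h_\ell$ is $O(\ell^2/t)$ in $L^1(\R)$ by Lemma \ref{app}, and it is $O(\ell/t)$ in $L^\infty(\R)$ by part i). By interpolation and Lemma \ref{pert},
\begin{equation}\label{sub}
\|u-w^R-h_\ell\|_p\le\|u_0-w_0\|_p+C\ell^{1+1/p}/t\le C\ell^{1+1/p}/t.
\end{equation}
If $p<q$, then
\[
\ell^{1+1/p}/t=t^{(1/p-\beta)/\alpha}(\kappa\log t)^{(1+1/p)/\alpha}=o(t^{1/p-\beta}),
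\]
whereas $\|h(t)\|_p=\|h(1)\|_p\,t^{1/p-\beta}$. Thus \eqref{hl} and \eqref{sub} prove Theorem \ref{T2}\,ii) and Theorem \ref{T1}\,iii).

If $p=q$, the right-hand side of \eqref{sub} is $C\log t$. The fan contributes $O(\log t)$ to $\|h_\ell\|_q^q$, and its exterior contributes
\[
2b^q\int_\ell^\infty J(2at/s)^q\,\frac{ds}s=2b^q\int_0^{2at/\ell}J(r)^q\,\frac{dr}r\sim\frac{2b^q}{q+1}\Bigl(\frac\beta\alpha\log t\Bigr)^{q+1}.
\]
Since $q+1=\alpha/\beta$, we obtain $\|h_\ell\|_q\sim\kappa(2\beta^2/\alpha^2)^\beta(\log t)^\alpha$. This dominates $\log t$, and Theorem \ref{T1}\,ii) follows.
\end{proof}

\section{Arbitrary bounded initial data}

We keep the normalization $u_\pm=\pm a$. The $L^1$ estimates are now replaced by uniform estimates of primitives. We recall some facts from \cite[\S\S3.3--3.4]{E}. The entropy solution of the inviscid Burgers equation with a bounded datum is $\bu=V_x\in C([0,\infty);L^1_{\rm loc})$, where $V(\cdot,0)$ is a primitive of the datum and
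\begin{equation}\label{HL}
V(x,t)=\min_y\Bigl\{V(y,s)+\frac{(x-y)^2}{2(t-s)}\Bigr\},\qquad0\le s<t.
\end{equation}
The potential $V$ is Lipschitz, solves $V_t+V_x^2/2=0$ a.e., and satisfies $V_{xx}\le1/t$. For $s=0$ and a.e. $x$, the minimizer is $y=x-t\bu(x,t)$. We denote by $W^R$ the potential of $w^R$, with $W^R(y,0)=a|y|$.

\begin{lemma}\label{hopf}
Let $\bu_1,\bu_2$ be entropy solutions with bounded data. Put $f=\bu_1-\bu_2$ and $N_i(t)=\|\bu_i(t)-w^R(t)\|_\infty$. For all $r,t>0$,
\begin{align}
tN_1(t)^2&\le2\,\omega[\bu_1(0)-w_0](tN_1(t)),\label{h1}\\
\omega[f(t)](r)&\le\omega[f(0)]\bigl(r+2t\max\{N_1(t),N_2(t)\}\bigr),\label{h2}\\
\omega[f(0)](r)&\le2\,\omega[f(t)](r)+2\int_0^t\|f\|_\infty(N_1+N_2)\,ds.\label{h3}
\end{align}
\end{lemma}

\begin{proof}
Let $V_i$ be the potentials, and let $y_i=x-t\bu_i(x,t)$, so that $|y_i-X|=t|\bu_i-w^R|$. The function $\varphi(y)=a|y|+(x-y)^2/(2t)$ attains its minimum at $X$ and satisfies $\varphi''\ge1/t$. Since $y_1$ minimizes $\varphi+V_1(\cdot,0)-a|\cdot|$, we get
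\[
\frac{(y_1-X)^2}{2t}\le\varphi(y_1)-\varphi(X)\le\omega[\bu_1(0)-w_0](|y_1-X|).
\]
Taking the essential supremum in $x$ gives \eqref{h1}.

Let $\Delta=V_1-V_2$. By \eqref{HL}, $\Delta(y_1,0)\le\Delta(x,t)\le\Delta(y_2,0)$. Hence $\Delta(x,t)=\Delta(y,0)$ for some $y$ with $|y-X|\le t\max\{N_1,N_2\}$. As $X$ is $1$-Lipschitz in $x$, we obtain \eqref{h2}.

Finally, $\Delta_t+w^R\Delta_x=-f(\bu_1+\bu_2-2w^R)/2$ a.e. Integrating along the characteristics outside the fan, we find, for $y\ne0$,
\[
|\Delta(y+at\sgn y,t)-\Delta(y,0)|\le\frac12\int_0^t\|f\|_\infty(N_1+N_2)\,ds.
\]
This bounds $|\int_If(0)\,dx|$ by half of the right-hand side of \eqref{h3} if $|I|\le r$ and $I$ lies on one side of $0$. Any other interval is the union of two such intervals.
\end{proof}

In the rest of this section, $\bu$ has the datum $u_0+g$, $V$ is its potential, and
\[
N=\|u-w^R\|_\infty,\qquad\bN=\|\bu-w^R\|_\infty,\qquad E(t)=1+\int_1^t\eps(\eps+N+\bN)\,ds.
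\]
Note that $\eps\delta\le CE$ for $t\ge1$. The proof of the next lemma uses semiconcavity for one inequality and mollification for the other. Both devices are familiar from vanishing viscosity estimates for Hamilton--Jacobi equations, a subject surveyed in \cite[\S4.1]{CGM}.

\begin{lemma}\label{pot}
For every bounded interval $I$ and every $t\ge1$,
\[
\Bigl|\int_I(u-\zeta-\bu)(x,t)\,dx\Bigr|\le C\bigl(E(t)+\delta\bN(t)\bigr),
\]
with $C$ independent of $I$.
\end{lemma}

\begin{proof}
For $t\ge1$, let $W$ and $Z$ be primitives in $x$ of $u$ and $\zeta$. We choose the additive functions of time so that
\[
W_t+\tfrac12W_x^2+\Da W=0,
\]
and so that $\sigma:=Z_t+w^R\zeta+\Da W^R$ vanishes at $x=0$. Since $\sigma_x=S_1$, Lemma \ref{cor} and \eqref{int} give
\begin{equation}\label{sig}
\|\sigma\|_\infty+\|\Da Z\|_\infty+\|\zeta\|_\infty^2\le C\eps^2.
\end{equation}
We have to estimate $P-V$, where $P=W-Z$.

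\emph{The time $t=1$.} We have
\[
(P-V)_x(1)=[u(1)-u_0]-[\zeta(1)+g]-[V(1)-V(0)]_x.
\]
The second and third terms have bounded primitives. For the first one, we test \eqref{eq} on $(0,1)$ with $\psi=\one_I*\rho$. The $L^1$ norms of $\psi-\one_I$, $\psi'$ and $\psi''$, and hence that of $\Da\psi$, are bounded independently of $I$. So $|\int_I(u(1)-u_0)\,dx|\le C$, and $(P-V)(1)$ is bounded.

\emph{Upper bound.} Since $(W-W^R)_{xx}\le1/t$, inequalities \eqref{int1} and \eqref{sig} give
\[
P_t+\tfrac12P_x^2=-\Da(W-W^R)-\sigma-(u-w^R)\zeta+\tfrac12\zeta^2\le C\eps(\eps+N).
\]
We integrate along the segment from $(y,1)$ to $(x,t)$, whose speed is $\xi=(x-y)/(t-1)$, and use $\xi P_x\le(\xi^2+P_x^2)/2$. This gives
\[
P(x,t)\le P(y,1)+\frac{(x-y)^2}{2(t-1)}+CE(t).
\]
Minimizing in $y$ and using \eqref{HL}, we obtain $P\le V+CE$.

\emph{Lower bound.} Let $V^\delta(t)=\rho_{\delta(t)}*V(t)$. This function is $C^1$ in $(x,t)$ and smooth in $x$. For a.e. $|y|\le1$, we have $|\bu(x-\delta y,t)-w^R(x,t)|\le\bN+\eps$. Since $\int y\rho\,dy=\int\rho'\,dy=0$, it follows that
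\begin{equation}\label{moll}
\delta^{-1}|V^\delta-V|+|V^\delta_x-w^R|+\delta|V^\delta_{xx}-w^R_x|\le C(\bN+\eps).
\end{equation}
By Jensen's inequality and $\delta'=\eps/\alpha$,
\[
V^\delta_t=-\tfrac12\rho_\delta*(\bu^2)-\delta'\int y\rho(y)\,\bu(x-\delta y,t)\,dy\le-\tfrac12(V^\delta_x)^2+\eps(\bN+\eps).
\]
Hence, by \eqref{int}, \eqref{sig} and \eqref{moll}, the function $Q=V^\delta+Z$ satisfies
\begin{align*}
Q_t+\tfrac12Q_x^2+\Da Q&=V^\delta_t+\tfrac12(V^\delta_x)^2+\sigma+(V^\delta_x-w^R)\zeta+\tfrac12\zeta^2\\
&\quad+\Da(V^\delta-W^R)+\Da Z\ \le\ C\eps(\eps+\bN).
\end{align*}
The difference $Q-W$ is bounded at $t=1$, and its time derivative is bounded on bounded time intervals. Lemma \ref{max} with $f=Q-W$ and $B=(Q_x+u)/2$ gives $Q-W\le CE$. Together with \eqref{moll}, this yields $V\le P+C(E+\delta\bN)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}\,i)]
Fix $T\ge(u_+-u_-)^{-\alpha/\beta}$, and replace $u$ by the solution
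\[
T^{\beta/\alpha}\bigl(u(T^{1/\alpha}x+u_-Tt,Tt)-u_-\bigr).
\]
The end states become $0$ and $(u_+-u_-)T^{\beta/\alpha}\ge1$. For $p=\infty$, inequality \eqref{low} at time $T$ becomes $N(1)\ge c$. We may assume that $N(1)\le1$. Put $v=u-w^R$. In the following two steps, all constants depend only on $\alpha$.

\emph{Step 1. There is $\tau\in(0,1/2]$ such that $M:=\sup_{1-\tau\le t\le1}N(t)\le8$.}
Suppose that $M>8$ and let $r=M/8$. Given $x_1\in\R$ and $s\in[1-\tau,1]$, set $\xi=w^R(x_1,s)$ and
\[
\psi(x,t)=\rho_r\bigl(x-x_1-\xi(t-s)\pm r\bigr),\qquad s\le t\le1.
\]
Since $v_x(s)\le2$, we can choose the sign so that $|v(x_1,s)|\le|\int(v\psi)(x,s)\,dx|+4r$. On the support of $\psi$ we have $|w^R-\xi|\le4r$. The equation $v_t+(w^Rv+v^2/2)_x+\Da v=F$ gives
\begin{align*}
\Bigl|\frac d{dt}\int v\psi\,dx\Bigr|&=\Bigl|\int\Bigl[\bigl((w^R-\xi)v+\tfrac12v^2\bigr)\psi_x-v\Da\psi+F\psi\Bigr]dx\Bigr|\\
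&\le C\bigl(M+M^2/r+Mr^{-\alpha}+r^{-\beta}\bigr)\le C_1M.
\end{align*}
We integrate from $s$ to $1$ and take the supremum over $(x_1,s)$. The result is $M\le1+C_1\tau M+M/2$. For $\tau=\min\{1/2,1/(4C_1)\}$, this gives $M\le4$, a contradiction.

\emph{Step 2. The lower bound.}
The function $\mu=1-tu_x$ is nonnegative by Oleinik's inequality, and it solves
\[
\mu_t+(u\mu)_x+\Da\mu=0.
\]
Let $1-\tau\le t\le1$. By Step 1, $|u|\le8$ for $x\le0$, and $|u|\le10$ on $[0,1]$. In particular, $\int_{-17}^0\mu\,dx\ge1$.

Fix a smooth function $\varphi\not\equiv0$ supported in $[0,1]$, with $0\le\varphi\le1$. At every zero of $\varphi$ we have $\varphi'=0$ and $-\Da\varphi>0$. By compactness, there is $\lambda>0$ such that $-\Da\varphi-10|\varphi'|+\lambda\varphi$ is positive on $\R$. Let $c_1>0$ be its minimum on $[-17,0]$. Then
\[
\Bigl(\frac d{dt}+\lambda\Bigr)\int\mu\varphi\,dx=\int\mu\,(u\varphi'-\Da\varphi+\lambda\varphi)\,dx\ge c_1.
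\]
Since $w^R(x,1)=x$ on $[0,1]$, we conclude that
\[
c_1\tau e^{-\lambda}\le\int_0^1\mu(x,1)\,dx=v(0,1)-v(1,1)\le2N(1).
\]
This proves \eqref{low} for $p=\infty$. In the original variables, Lemma \ref{one} gives $\|v\|_p\ge\frac12t^{1/p}N^{1+1/p}$, and \eqref{low} follows for all $p$.

\emph{The datum $u_0=w_0-g$.} We return to $u_\pm=\pm a$. Lemma \ref{L1}, with a smooth time-independent $A$ equal to $u_0$ for $|x|\ge1$, shows that $u(1)-u_0\in L^1(\R)$. By Lemma \ref{cor}, the function $e=u-w^R-\zeta$ is then integrable at $t=1$. Lemma \ref{L1} with $A=w^R+\zeta$ and $R=S$ gives $\|e\|_1\le C\delta^2/t$. Since $e_x\le C/t$, Lemma \ref{one} gives $\|e\|_\infty\le C\delta/t$. Hence $\|e\|_p+\|\zeta\|_p\le C\delta^{1+1/p}/t$ for $p>q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}\,ii)]
We have $\delta\le CL$, and $L(s)\le(s/t)^{1/\alpha}L(t)$ for $s\le t$. Consequently,
\begin{equation}\label{Lint}
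1+\int_1^t\frac{\eps L}s\,ds\le C\frac{\delta L}t,\qquad1+\int_1^t\frac{L^2}{s^2}\,ds\le C\frac{L^2}t.
\end{equation}
Inequality \eqref{h3} with $\bu_1=\bu$ and $\bu_2=w^R$ now shows that (b) implies (c). Conversely, assume (c). Since $\omega[f](r)\le(1+r/L)\,\omega[f](L)$, inequality \eqref{h1} gives $(t\bN/L)^2\le C(1+t\bN/L)$, and (b) follows.

It remains to estimate $D=|N-\bN|$ under the assumption $\min\{N,\bN\}\le CL/t$, which holds in either of the cases (a), (b). Both $u-w^R$ and $\bu-w^R$ have $x$-derivative at most $1/t$. We apply the last inequality of Lemma \ref{one} to each of them, and use Lemma \ref{pot} and $\|\zeta\|_\infty\le C\eps$. For every $r>0$, this gives
\[
D\le\frac r{2t}+C\eps+\frac{C(E+\delta\bN)}r.
\]
Optimizing in $r$, we get $D^2\le C(E/t+\eps\bN)$. Since $\bN\le CL/t+D$, Young's inequality gives
\begin{equation}\label{D}
D^2\le C(E/t+\delta L/t^2).
\end{equation}
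In particular, $N+\bN\le CL/t+C(E/t)^{1/2}$. We insert this into the definition of $E$. As $E$ is nondecreasing and $1/\alpha>1/2$, estimate \eqref{Lint} yields
\[
E(t)\le C\frac{\delta L}t+CE(t)^{1/2}\int_1^ts^{1/\alpha-3/2}\,ds\le C\frac{\delta L}t+C\Bigl(E(t)\frac{\delta^2}t\Bigr)^{1/2}.
\]
Thus $E\le C\delta L/t$, and \eqref{D} gives $D\le C(\delta L)^{1/2}/t\le CL/t$. This proves both the equivalence of (a) and (b) and the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,iii)]
Since $\ell^2/t\sim\alpha\kappa\,\ell^{2-\alpha}\log\ell$, condition \eqref{iff} means that $\omega[u_0-w_0](\ell)=o(\ell^2/t)$. Moreover, $\omega[g](\ell)=O(\ell^2/t)$. Take $L=\max\{\ell,\delta\}$ in Theorem \ref{T3}\,ii). Relation \eqref{exp} with $p=\infty$ implies (a), and \eqref{iff} implies (c). So, in both directions of the proof, we may assume (a)--(c). Lemma \ref{pot} and the bound $E\le C\delta L/t$ then give
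\begin{equation}\label{ubu}
\omega[u(t)-\bu(t)](\ell)\le C\delta\ell/t=o(\ell^2/t).
\end{equation}

For any family of functions with $f_x\le1/t$, the relations $\|f(t)\|_\infty=o(\ell/t)$ and $\omega[f(t)](\ell)=o(\ell^2/t)$ are equivalent. One implication is trivial, and the other follows from Lemma \ref{one} with $r=\eta\ell$ and small $\eta$. This applies to $u-U$ and to $\bu-U$. By Lemma \ref{inv}, relation \eqref{exp} with $p=\infty$ says that $\|u-U\|_\infty=o(\ell/t)$. In view of \eqref{ubu}, it is therefore equivalent to each of the relations
\begin{equation}\label{two}
\omega[\bu(t)-U(t)](\ell)=o(\ell^2/t),\qquad\|\bu(t)-U(t)\|_\infty=o(\ell/t).
\end{equation}
We apply Lemma \ref{hopf} to $\bu_1=\bu$ and $\bu_2=U$, with $r=\ell$. Here $N_1+N_2=O(\ell/t)$, and $f(0)$ differs from $u_0-w_0$ by a bounded function with compact support. Recall also that $\ell^2/t\to\infty$. If \eqref{iff} holds, then \eqref{h2} gives the first relation in \eqref{two}. If \eqref{two} holds, then \eqref{h3} and \eqref{Lint} give \eqref{iff}.
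\end{proof}

\section{Additional comments and possible generalizations}

The mass of the error in Theorem \ref{T1}\,iii) has a closed form. Integration of \eqref{h} shows that, for $u_0-w_0\in L^1(\R)$,
\[
\|u(t)-w^R(t)\|_1\sim\frac{4b}{(2-\alpha)^2}\Bigl(\frac{(u_+-u_-)t}2\Bigr)^{2-\alpha}.
\]
At the other end of the scale, condition \eqref{iff} requires no decay. For example, it holds for every bounded periodic perturbation of $w_0$ with mean zero.

Theorem \ref{T1} also gives the exact rate of the vanishing viscosity limit for the Riemann problem. The solution of $u^\nu_t+\nu\Da u^\nu+u^\nu u^\nu_x=0$ with the datum $w_0$ is $u^\nu(x,t)=\tu(\nu^{-q}x,\nu^{-q}t)$. Hence, as $\nu\to0$,
\[
\|u^\nu(1)-w^R(1)\|_p\sim\begin{cases}
\|h(1)\|_p\,\nu,&1\le p<q,\\[2pt]
\kappa(2\beta^2/\alpha^2)^\beta\,\nu\,(q|\log\nu|)^\alpha,&p=q,\\[2pt]
K_p\bigl(\alpha^{-1}b\,\nu|\log\nu|\bigr)^{(1+1/p)/\alpha},&q<p\le\infty.
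\end{cases}
\]

The constant $\kappa$ tends to $0$ as $\alpha\to2$. This agrees with the absence of a logarithm for the classical Burgers equation, where the source $w^R_{xx}$ is concentrated on the edges and does not reach the exterior of the fan.

Two extensions are not proved here. First, we expect analogous results for a smooth, uniformly convex flux and for nonsymmetric stable generators, with constants that may differ at the two edges. Second, our necessary and sufficient conditions concern the supremum norm. For $q<p<\infty$, Lemma \ref{one} shows that the bound $\|u-w^R\|_p=O(L^{1+1/p}/t)$ implies condition (a) of Theorem \ref{T3}. So (c) remains necessary, but we do not characterize the data for which this bound holds.

\begin{thebibliography}{99}

\bibitem{AIK} N. Alibaud, C. Imbert, G. Karch, \emph{Asymptotic properties of entropy solutions to fractal Burgers equation}, SIAM J. Math. Anal. {\bf 42} (2010), 354--376.

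\bibitem{BFW} P. Biler, T. Funaki, W. A. Woyczy\'nski, \emph{Fractal Burgers equations}, J. Differential Equations {\bf 148} (1998), 9--46.

\bibitem{CGM} F. Camilli, A. Goffi, C. Mendico, \emph{Quantitative and qualitative properties for Hamilton--Jacobi PDEs via the nonlinear adjoint method}, arXiv:2307.12932.

\bibitem{DGV} J. Droniou, T. Gallou\"et, J. Vovelle, \emph{Global solution and smoothing effect for a non-local regularization of a hyperbolic equation}, J. Evol. Equ. {\bf 3} (2003), 499--521.

\bibitem{DI} J. Droniou, C. Imbert, \emph{Fractal first-order partial differential equations}, Arch. Ration. Mech. Anal. {\bf 182} (2006), 299--331.

\bibitem{EJ} J. Endal, E. R. Jakobsen, \emph{$L^1$ contraction for bounded (nonintegrable) solutions of degenerate parabolic equations}, SIAM J. Math. Anal. {\bf 46} (2014), 3957--3982.

\bibitem{E} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., Amer. Math. Soc., Providence, 2010.

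\bibitem{HN} Y. Hattori, K. Nishihara, \emph{A note on the stability of the rarefaction wave of the Burgers equation}, Japan J. Indust. Appl. Math. {\bf 8} (1991), 85--96.

\bibitem{IS} L. I. Ignat, D. Stan, \emph{Asymptotic behaviour of solutions to fractional diffusion-convection equations}, arXiv:1703.02908.

\bibitem{IO} A. M. Il'in, O. A. Oleinik, \emph{Asymptotic behavior of solutions of the Cauchy problem for some quasi-linear equations for large values of the time}, Mat. Sb. {\bf 51} (1960), 191--216.

\bibitem{KMX} G. Karch, C. Miao, X. Xu, \emph{On convergence of solutions of fractal Burgers equation toward rarefaction waves}, SIAM J. Math. Anal. {\bf 39} (2008), 1536--1549.

\bibitem{PS} T. Phan, A. Stefanov, \emph{Optimal decay exponents for fractional Burgers rarefaction waves}, arXiv:2610.42125 (2026).

\end{thebibliography}
\end{document}
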